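# Minimax Bayesian tests for arbitrary un-separated hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salomond (2018) proposed to test un-separated hypotheses through the posterior distribution of a distance to the null, and checked in several models that this attains the minimax separation rate. We prove that the method attains that rate in every compact model for i.i.d. data, for every null hypothesis and every continuous distance, with a single prior that does not depend on the sample size. This holds even when the distance cannot be estimated at that rate. We also determine what Bayes factors can achieve. For every composite null, some Bayes factor controls the frequentist type I error under optional stopping and loses at most a factor $\log\log n$ in sample size. For a point null, a summability condition characterizes the attainable rates, and shows that every Bayes factor misses the minimax rate in standard problems.

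## 1 Introduction

Bayesian tests are known to lose power near the boundary between the hypotheses, and much work has gone into choosing priors for testing (see for instance Johnson and Rossell, 2010). We ask how much of this loss is unavoidable. Given i.i.d. observations $Y^n=(Y_1,\dots,Y_n)$ from $P_\theta$, $\theta\in\Theta$, consider
$$H_0:\theta\in\mathcal M_0\quad\text{versus}\quad H_1:\theta\in\mathcal M_1=\Theta\setminus\mathcal M_0,$$
where the closures of the two sets may intersect. Let $D(\theta)$ be a distance, or another measure of discrepancy, from $\theta$ to $\mathcal M_0$. Building on Rousseau (2007), Salomond (2018) studied the rule
$$\delta_n^\pi(\tau)=\mathbb I\{\Pi(D>\tau\mid Y^n)>1/2\}.\tag{1}$$
He measured its performance by its separation rate, the smallest $\rho_n$ for which both errors are uniformly small when the alternative is restricted to $D>\rho_n$. He obtained minimax or nearly minimax rates for parametric hypotheses, for signal detection in $L_2$, and for positivity and monotonicity in the supremum norm. This leaves two questions. Does (1) attain the minimax rate in general? And could a Bayes factor do as well, if its priors were better chosen?

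When the prior may change with $n$, both questions essentially reduce to the existence of least favourable distributions (Wald, 1950). Such a prior gives no mass to $\{0<D<\rho_n\}$, and has to be discarded as data accumulate. We require one prior for all sample sizes.

The available general results do not cover this case. Posterior contraction theory (Ghosal et al., 2000; Hoffmann et al., 2015) gives estimation rates, which can be polynomially slower than separation rates. Ritov et al. (2014) transfer rates from estimators to posteriors, but only at prior-almost every parameter. Kleijn (2021) gives conditions for the consistency of Bayes factors.

Theorem 1 below answers the first question positively for every compact model, with no condition on entropy, likelihood ratios or the shape of the null. Theorem 2 answers the second. Bayes factors match every sequence of tests whose type I errors are summable along $n=2^t$, and for a point null they can do no better. The resulting iterated logarithm is familiar from sequential testing in parametric models (Farrell, 1964; Robbins, 1970; van der Pas and Grünwald, 2018). Our Bayes factors are also valid under optional stopping, uniformly over a composite null. Such validity was known under special structure, notably group invariance (Hendriksen et al., 2021), while the general construction of Grünwald et al. (2024) uses a null prior that may change with $n$.

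The priors come from a fixed point argument. Müller and Norets (2016) and Duanmu et al. (2023) used this idea at one sample size, to turn coverage on average into coverage at every parameter. To treat all sample sizes at no cost, we replace the averaging by an induction over scales. It is modelled on the version of the Lovász local lemma due to Peres and Schlag (2010).

Section 2 describes the two obstacles. Section 3 states the results and Section 4 applies them. The proofs are in Section 5.

## 2 Boundary problems

### 2.1 Point null hypotheses

Let $Y_i\sim\mathcal N(\theta,1)$ with $|\theta|\le1$, $\mathcal M_0=\{0\}$ and $D(\theta)=|\theta|$. With a uniform prior, (1) separates at the rate $n^{-1/2}$. A Bayes factor compares the atom at $0$ with the prior mass at distance about $n^{-1/2}$ from it. These masses have a finite sum over dyadic scales, so most of them are small. We show in Section 4.1 that the best rate for a Bayes factor is $(\log\log n/n)^{1/2}$.

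The natural general construction, which mixes least favourable priors for $n=1,2,4,\dots$ with summable weights, therefore fails already in this example.

### 2.2 A distance that cannot be estimated

Consider a signal $f$ in a Hölder ball of smoothness $s$, observed in white noise, with $\mathcal M_0=\{0\}$ and $D(f)=\|f\|_1$. The minimax separation rate is $n^{-2s/(4s+1)}$ (Ingster, 1993). However, $\|f\|_1$ cannot be estimated faster than $n^{-s/(2s+1)}$, up to logarithmic factors (Lepski et al., 1999). Hence no prior makes the posterior of $D$ contract uniformly at the separation rate. A related phenomenon occurs in tolerant testing (Kania et al., 2025).

The difficulty comes from the region $\{0<D\le\tau\}$. The rule (1) counts it as part of the null, although data drawn from it can look like data from a distant alternative. A fixed prior must charge this region, since it contains the alternatives to be detected at larger sample sizes.

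## 3 General testing problems

### 3.1 Statistical setting

Tests take values in $[0,1]$. We use the following conditions.

**C1** $\Theta$ is a compact metric space. The $P_\theta$ are distinct and have jointly measurable densities $p_\theta$ with respect to a probability measure $\mu$. The map $\theta\mapsto p_\theta$ is continuous in $L_1(\mu)$.

**C2** $D:\Theta\to[0,\infty)$ is continuous and $\mathcal M_0=\{D=0\}$.

**C3** The sequence $(\rho_k)_{k\ge1}$ is positive, non-increasing and tends to $0$. For each $k$ there is a test $\phi_k(Y^k)$ with
$$\sup_{\theta\in\mathcal M_0}\mathrm E_\theta\phi_k\le\tfrac14,\qquad \sup_{D(\theta)>\rho_k}\mathrm E_\theta(1-\phi_k)\le\tfrac14 .$$

Condition C2 holds for the distance to any closed set. Condition C3 only names the frequentist benchmark. The infimum $\rho_k^*$ of the radii for which such a test exists is the minimax separation radius. It tends to $0$ under C1 and C2, because disjoint compact sets of distributions admit uniformly consistent tests. It is positive for un-separated hypotheses, and one may then take $\rho_k=2\rho_k^*$.

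Throughout, $K$ denotes a universal constant whose value may change between statements.

### 3.2 Testing with a distance

**Theorem 1.** *Under C1 to C3 there is a prior $\Pi$ on $\Theta$ whose posterior is defined $P_\theta$-almost surely for all $\theta$ and $n$, and such that for all $1\le k\le j\le n$,*
$$\sup_{\theta\in\mathcal M_0}\mathrm E_\theta\,\Pi(D>\rho_j\mid Y^n)\le K(j/n)^{1/4},\tag{2}$$
$$\sup_{D(\theta)\ge2\rho_k}\mathrm E_\theta\,\Pi(D\le\rho_j\mid Y^n)\le K(k/j)^{1/4}.\tag{3}$$

This gives a general calibration of the threshold. For $1\le v\le\sqrt n$, take $\tau_n=\rho_{\lceil n/v\rceil}$. Both errors of $\delta_n^\pi(\tau_n)$ are then $O(v^{-1/4})$ against $\{D\ge2\rho_{\lceil n/v^2\rceil}\}$. At any prescribed error level, the Bayesian test thus needs only a constant multiple of the minimax sample size, and the constant does not depend on the model.

If $\rho_n/\rho_{2n}$ is bounded, as it is for all usual rates, the separation is $O(\rho_n)$. Letting $v\to\infty$ arbitrarily slowly makes both errors vanish, with the same prior.

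If the discrepancy may be chosen as well, (1) matches any sequence of tests at every alternative. In particular it matches adaptive tests.

**Corollary 1.** *Assume C1, and let $\phi_k(Y^k)$, $k=1,2,4,\dots$, be tests of level $1/4$ for a set $\mathcal M_0\subset\Theta$. There are a continuous discrepancy $D$ vanishing on $\mathcal M_0$ and a prior $\Pi$ with the following property. For all $j\le n$, the rule $\delta_n^\pi(48j^{-1/4})$ has type I error at most $K(j/n)^{1/4}$. For each dyadic $k$, its type II error is at most $K(k/j)^{1/4}$ at every $\theta$ such that $\mathrm E_\theta\phi_k\ge3/4$.*

### 3.3 Testing with a Bayes factor

For priors $\Pi_0$ on $\mathcal M_0$ and $\Pi_1$ on $\mathcal M_1$, let
$$\mathrm{BF}_n=\frac{\int\prod_{l\le n}p_\theta(Y_l)\,d\Pi_1(\theta)}{\int\prod_{l\le n}p_\theta(Y_l)\,d\Pi_0(\theta)},$$
with the value $+\infty$ when the denominator vanishes. Let $\alpha^*(n,\varepsilon)$ be the infimum of $\sup_{\mathcal M_0}\mathrm E_\theta\phi$ over the tests $\phi(Y^n)$ that have power at least $3/4$ on $\{D\ge\varepsilon\}$.

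**Theorem 2.** *Assume C1 and C2, with $\mathcal M_0$ and $\mathcal M_1$ non-empty. Let $(\varepsilon_n)$ be positive and non-increasing.*

*(i) Suppose that*
$$\sum_{t\ge0}\alpha^*(2^t,\varepsilon_{2^t})<\infty.\tag{4}$$
*For every $\alpha\in(0,1)$ and every prior $\Pi_*$ on $\mathcal M_1$, there are priors $\Pi_0$ on $\mathcal M_0$ and $\Pi_1\ge\frac34\Pi_*$ on $\mathcal M_1$, and an integer $k_0$, such that*
$$\sup_{\theta\in\mathcal M_0}P_\theta\Big(\sup_{n\ge1}\mathrm{BF}_n>2/\alpha\Big)\le\alpha,\tag{5}$$
$$\sup_{D(\theta)\ge\varepsilon_k}P_\theta\Big(\mathrm{BF}_n<\frac n{4k}\Big)\le\frac{Kk}{n}\qquad(n\ge k\ge k_0).\tag{6}$$

*(ii) Conversely, let $\mathcal M_0=\{\theta_0\}$. Suppose that for some prior $\Pi_1$ on $\mathcal M_1$ and some $x>0$, we have $\inf_{D(\theta)\ge\varepsilon_n}P_\theta(\mathrm{BF}_n\ge x)\ge3/4$ for all large $n$. Then, for a universal power of two $L$,*
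$$\sum_{t\ge0}\alpha^*(L2^t,\varepsilon_{2^t})<\infty .$$

For a point null, (4) is therefore necessary and sufficient, up to a constant factor in the sample size.

For any null, C3 implies (4) with
$$\varepsilon_n=2\rho_{\lfloor n/(20\log\log n)\rfloor}\quad\text{for large }n.$$
Indeed, a majority vote of $J$ independent copies of $\phi_k$ has errors at most $e^{-J/8}$, and $J\ge16\log t$ copies are available when $n=2^t$ is large. A well chosen Bayes factor never loses more than a factor $\log\log n$ in sample size.

## 4 Application to standard testing problems

### 4.1 Testing a Gaussian mean

In the example of Section 2.1, the Neyman–Pearson lemma and the two-sided $z$-test give, for $\varepsilon\le1$,
$$\Phi(-\sqrt n\,\varepsilon)\le\alpha^*(n,\varepsilon)\le2\Phi(1-\sqrt n\,\varepsilon).$$
By Theorem 2, some Bayes factor separates at a constant multiple of $(\log\log n/n)^{1/2}$, and none separates at a rate of smaller order.

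### 4.2 Detection of signal in white noise

The white noise model with noise level $n^{-1/2}$ is equivalent to $n$ independent observations with noise level $1$. Condition C1 holds on every compact set of signals in $L_2$. Take $\Theta=\{f:\sum_i i^{2s}f_i^2\le1\}$, $\mathcal M_0=\{0\}$ and $D(f)=\|f\|_2$. Theorem 1 gives the minimax rate $n^{-2s/(4s+1)}$ with a fixed prior, whereas the prior used by Salomond (2018) for this problem depends on $n$.

For Bayes factors, put the uniform distribution on the signals with $f_i=\pm\varepsilon N^{-1/2}$ for $i\le N=\lfloor\varepsilon^{-1/s}\rfloor$ and $f_i=0$ otherwise. The likelihood ratio has second moment $\cosh(n\varepsilon^2/N)^N$ under the null. The Cauchy–Schwarz inequality then gives
$$\alpha^*(n,\varepsilon)\ge\tfrac9{16}\exp\{-n^2\varepsilon^4/(2N)\}.$$
In the other direction, the chi-square test of level $e^{-x}$ on $N'=\lceil(2/\varepsilon)^{1/s}\rceil$ coordinates has power $3/4$ once $n\varepsilon^2\ge C(\sqrt{N'x}+x)$, for $x\ge1$. Take $x=2\log\log n$. Theorem 2 shows that the best rate for a Bayes factor is exactly of order
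$$\big(\sqrt{\log\log n}\,/\,n\big)^{2s/(4s+1)}.$$
This is the adaptive rate of Spokoiny (1996). A Bayes factor pays the price of adaptation even when $s$ is known.

Theorem 1 also applies to the example of Section 2.2. There the posterior of $\|f\|_1$ yields a test with rate $n^{-2s/(4s+1)}$, polynomially faster than any estimator of $\|f\|_1$.

### 4.3 Shape constraints testing

Consider white noise, or Gaussian regression with uniform random design and known variance. Let $\mathcal M_0$ be the set of non-increasing functions bounded by a given constant. Let $\Theta$ be its union with a Hölder ball of any smoothness, and let $D$ be the $L_p$ distance to $\mathcal M_0$, $1\le p\le\infty$.

Both parts of $\Theta$ are compact in $L_2$, and $D$ is continuous on each. So C1 and C2 hold, and Theorem 1 applies. It applies in the same way to positivity, convexity or unimodality within a Hölder ball. For $p<\infty$, Juditsky and Nemirovski (2002) obtained rates for several of these problems up to logarithmic factors. Theorem 1 attains the minimax rates with their logarithmic factors, whatever these are.

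## 5 Proofs

### 5.1 Auxiliary results

We also write $P_\theta$ for the law of the infinite sample. For a prior $\Pi$ and a Borel set $A$, let
$$m_n(A)=\int_A\prod_{l\le n}p_\theta(Y_l)\,d\Pi(\theta),\qquad m_n=m_n(\Theta).$$
Blocks of observations are always consecutive and disjoint. The constants $c,C>0$ are universal. Put $\gamma_k=2^{-k/4}$, so that $\sum_{l\ge k}\gamma_l<6.5\,\gamma_k$.

The first lemma is a form of Ville's inequality. Lemmas 1 and 2 are proved in the appendix.

**Lemma 1.** *Let $Q,Q'$ be finite measures on the sequence space whose restrictions to the first $n$ coordinates have densities $q_n,q_n'$ with respect to $\mu^n$. Let $V\ge0$ be a function of $Y^N$, and let $E=\{q_n<q'_n\text{ for some }n\ge N\}$. Then $\int V\mathbb I_E\,dQ\le\int V\,dQ'$.*

**Lemma 2.** *Assume C1. Let $\Pi^l\to\Pi$ weakly and let $\mathcal A$ be a countable family of open sets. There is a subsequence along which, $P_\theta$-almost surely for each $\theta$,*
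$$m_n^l\to m_n,\qquad\liminf_l m_n^l(A)\ge m_n(A)\qquad\text{for all }n\text{ and all }A\in\mathcal A.$$

**Lemma 3** (Fan, 1961, Lemma 1). *Let $X$ be a subset of a Hausdorff topological vector space, and let $S(x)$ be a compact subset of that space for each $x\in X$. If the convex hull of every finite set $\{x_1,\dots,x_q\}\subset X$ lies in $\bigcup_l S(x_l)$, then $\bigcap_{x\in X}S(x)\ne\emptyset$.*

### 5.2 Proof for the distance test

**Step 1: notation.** Fix $a=100$. This value satisfies
$$8\gamma_a<\tfrac12,\qquad\sum_{k\ge a}3k^2\gamma_k\le1,\qquad\sum_{k\ge a}\big(2^{-k}+2ke^{-2(k-1)}\big)\le\tfrac12,\qquad10\gamma_i^{-3}e^{-2i}\le4^{-i}\ \ (i\ge a).\tag{7}$$

For $t\ge a$, let $r_t=\rho_{2^{t-a}}$, and let $\psi_t$ be the indicator that the average of $\phi_{2^{t-a}}$ over $2^a$ blocks exceeds $1/2$. For integers $t<a$, set $r_t=\infty$ and $\psi_t=0$. Define the open sets
$$F_t=\{D>r_t\},\qquad G_t=\{D<2r_t\}.$$
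The $F_t$ increase to $\mathcal M_1$, the $G_t$ decrease to $\mathcal M_0$, and $F_t\cup G_t=\Theta$. The test $\psi_t$ uses $2^t$ observations, and Hoeffding's inequality gives
$$\mathrm E_\theta\psi_t\le\gamma_a/4\ \text{ on }\mathcal M_0,\qquad \mathrm E_\theta\psi_t\ge1/2\ \text{ on }F_t.\tag{8}$$

Given a prior $\Pi$, define for $t,s\ge0$ the events
$$A_{t,i}=\big\{m_n(F_{t-i})+2^{-t}e^{-2i}>\gamma_im_n\text{ for some }n\in[2^t,2^{t+1}]\big\},\qquad i>a,$$
$$B_{s,i}=\big\{m_n(G_s)+2^{-s}>\gamma_im_n\text{ for some }n\ge2^s\big\},\qquad i\ge0.$$
The additive terms will ensure that $m_n>0$. We say that $\Pi$ is *good at* $\theta$ if one of the following holds:

- $\theta\in\mathcal M_0$, and $P_\theta(A_{t,i})\le8\gamma_i$ for all $t\ge0$ and $i>a$;
- $\theta\in\mathcal M_1$, and $P_\theta(B_{s,i})\le K_0\gamma_i$ for all $s,i\ge0$ such that $\theta\notin G_{s-i}$.

Here $K_0$ is a universal constant fixed in Step 5. Steps 2 to 5 prove the following claim, and Step 6 deduces the theorem.

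> Every finitely supported prior is good at one of its atoms.

Fix a finitely supported $\Pi$ until the end of Step 5.

**Step 2: weights that can be estimated.** Add to the family the events $A_{t,a}=\{\psi_t=1\}$, and put $R_{t,i}(\theta)=P_\theta(A_{t,i})$ for $t\ge0$ and $i\ge a$. We gradually remove weight from the parameters at which some $R_{t,i}$ is large. For $k\ge i\ge a$, let
$$x_{i,k}=\gamma_i+\sum_{l=i}^{k-1}\gamma_l<8\gamma_i,\qquad g_{i,k}(x)=\min\{1,(x-x_{i,k})_+/\gamma_k\}.$$
Thus $g_{i,k}$ rises from $0$ at $x_{i,k}$ to $1$ at $x_{i,k+1}$. Set $u_0=1$ and, for $s\ge1$,
$$u_s(\theta)=u_{s-1}(\theta)\exp\Big\{-\sum_{a\le i\le k\le s}2k\,g_{i,k}\big(R_{s-k,i}(\theta)\big)\Big\}.\tag{9}$$
Let $Z_s=\int u_s\,d\Pi$. For $a\le i\le k\le s$, the definition gives
$$R_{s-k,i}(\theta)\ge x_{i,k+1}\quad\Longrightarrow\quad u_s(\theta)\le e^{-2k}u_{s-1}(\theta).\tag{10}$$

The probability $R_{t,i}$ enters $u_s$ only when $2^s$ observations contain many independent copies of $A_{t,i}$. This leads to the next lemma, which is proved in the appendix.

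**Lemma 4.** *For each $s$ there is a function $V_s$ of $Y^{2^s}$, with values in $(0,1]$, such that for all $\theta$*
$$\mathrm E_\theta\{V_s/u_s(\theta)\}^2\le4,\qquad\mathrm E_\theta\{u_s(\theta)/V_s\}^2\le4.$$

The Cauchy–Schwarz inequality gives $P_\theta(E)^2\le\mathrm E_\theta(V_s\mathbb I_E)\,\mathrm E_\theta V_s^{-1}$ and $\mathrm E_\theta(V_s\mathbb I_E)\le\{P_\theta(E)\,\mathrm E_\theta V_s^2\}^{1/2}$. Hence, for every event $E$,
$$\tfrac12u_s(\theta)P_\theta(E)^2\le\mathrm E_\theta(V_s\mathbb I_E)\le2u_s(\theta)P_\theta(E)^{1/2}.\tag{11}$$

**Step 3: the total weight decreases slowly.** Call $t$ *critical* if
$$\int u_t\,\mathbb I\{R_{t,a}>\gamma_a\}\,d\Pi>4^{-a}Z_t.$$
We show by induction on $s$ that, if no $t<s$ is critical, then
$$Z_l\ge Z_{l-1}/2\qquad(1\le l\le s).\tag{12}$$

Note first that (12), (8) and (10) imply, for $t\le s$ and $i\ge a$,
$$Z_t\ge2^{-t},\qquad\int_{F_{t-i}}u_t\,d\Pi\le2e^{-2i}Z_t.\tag{13}$$
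Indeed, on $F_{t-i}$ we have $R_{t-i,a}\ge1/2>8\gamma_a$, and so $u_t\le e^{-2i}u_{t-1}$.

Assume now that no $t<s$ is critical and that (12) holds up to $s-1$. For $t<s$ and $i>a$, apply Lemma 1 with $V=V_t$, $q_n=m_n$ and $q_n'=\{m_n(F_{t-i})+2^{-t}e^{-2i}\}/\gamma_i$. Together with (11) and (13), it gives
$$\int u_tR_{t,i}^2\,d\Pi\le\frac2{\gamma_i}\Big(2^{-t}e^{-2i}+2\int_{F_{t-i}}u_t\,d\Pi\Big)\le\frac{10e^{-2i}}{\gamma_i}Z_t.$$
By Markov's inequality and (7),
$$\int u_t\,\mathbb I\{R_{t,i}>\gamma_i\}\,d\Pi\le4^{-i}Z_t.\tag{14}$$
This also holds for $i=a$, because $t$ is not critical.

From (9),
$$Z_{s-1}-Z_s\le\sum_{a\le i\le k\le s}\int u_{s-1}\,\mathbb I\{R_{s-k,i}>x_{i,k}\}\,d\Pi.$$
For a term with $k=i$, we have $x_{i,i}=\gamma_i$ and $u_{s-1}\le u_{s-i}$. By (14) the term is at most $4^{-i}Z_{s-i}\le2^{-i}Z_{s-1}$. For a term with $k>i$, apply (10) with $(s-1,k-1)$ in place of $(s,k)$. The term is at most $e^{-2(k-1)}Z_{s-2}\le2e^{-2(k-1)}Z_{s-1}$. By (7) the sum is at most $Z_{s-1}/2$, which completes the induction.

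**Step 4: there is no critical time.** In this case $Z_s\ge2^{-s}$ for all $s$. If $R_{t,i}(\theta)>8\gamma_i$ for some $(t,i)$, then (10) gives $u_s(\theta)\le e^{-2(s-t)}=o(2^{-s})$ as $s\to\infty$. Since the support of $\Pi$ is finite, some atom $\theta$ satisfies $R_{t,i}(\theta)\le8\gamma_i$ for all $t\ge0$ and $i\ge a$.

Taking $i=a$, we see from (8) that this atom lies in no $F_t$. Hence $\theta\in\mathcal M_0$, and $\Pi$ is good at $\theta$.

**Step 5: there is a critical time.** Let $t$ be the first one, so that $t\ge a$. Write $u=u_t$, $V=V_t$, $Z=Z_t$ and $\beta=R_{t,a}$. For $s\ge s_0=t-a$, put
$$y_s=\tfrac12\gamma_a(1+\gamma_{s-s_0}),\qquad W_s=G_s\cap\{\beta\ge y_s\},\qquad w_s=\int_{W_s}u\,d\Pi.$$
Since $y_{s_0}=\gamma_a$ and $\Theta\setminus G_{s_0}\subset F_{t-a}$, criticality and (13) give
$$w_{s_0}\ge(4^{-a}-2e^{-2a})Z\ge4^{-a}Z/2.$$

As $y_s>\gamma_a/2$, (8) shows that $W_s\subset\mathcal M_1$. The support of $\Pi$ is finite and $G_s$ decreases to $\mathcal M_0$, so $w_s=0$ for large $s$. We can therefore choose $\sigma\ge s_0$ maximizing $2^sw_s$. Then $w_\sigma>0$, and for all $s\ge s_0$,
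$$w_s\le2^{\sigma-s}w_\sigma,\qquad2^{-s}\le2^{t-s}Z\le C2^{\sigma-s}w_\sigma.\tag{15}$$
This choice handles the obstacle of Section 2.2. Among the parameters that $\psi_t$ distinguishes from the null, those closer to the null than $W_\sigma$ carry geometrically less weight.

Let $s\ge\sigma+a$, so that $s\ge t$. Let $H_s$ be the event that the average of $\psi_t$ over $2^{s-t}$ blocks is at least $(y_{s-1}+y_s)/2$. Since $y_{s-1}-y_s\ge c\,2^{-(s-t)/4}$, Hoeffding's inequality bounds each of the following probabilities by $\exp(-c\,2^{(s-t)/2})$. Therefore
$$P_\theta(H_s)\le C4^{t-s}\ \text{ if }\beta(\theta)<y_s,\qquad P_\theta(H_s^c)\le C4^{t-s}\ \text{ if }\theta\in W_\sigma.\tag{16}$$

Apply Lemma 1 to the function $V\mathbb I_{H_s}$ of $Y^{2^s}$ and to the event $B_{s,s-\sigma}$. With (11), (16) and (15), we obtain
$$\begin{aligned}\int u(\theta)P_\theta(B_{s,s-\sigma}\cap H_s)^2\,d\Pi(\theta)&\le\frac2{\gamma_{s-\sigma}}\Big(2^{-s}+2\int_{G_s}u(\theta)P_\theta(H_s)^{1/2}\,d\Pi(\theta)\Big)\\&\le\frac2{\gamma_{s-\sigma}}\big(2^{-s}+2w_s+C2^{t-s}Z\big)\\&\le C\gamma_{s-\sigma}^3w_\sigma.\end{aligned}$$
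Divide by $\gamma_{s-\sigma}^2$, sum over $s$, and restrict the integral to $W_\sigma$. Since $\int_{W_\sigma}u\,d\Pi=w_\sigma$, some atom $\theta\in W_\sigma$ satisfies
$$\sum_{s\ge\sigma+a}\gamma_{s-\sigma}^{-2}\,P_\theta(B_{s,s-\sigma}\cap H_s)^2\le C.$$
By (16) and $t\le\sigma+a$, it follows that
$$P_\theta(B_{s,s-\sigma})\le K_0\gamma_{s-\sigma}\qquad(s\ge\sigma)\tag{17}$$
for a universal $K_0$. We take $K_0\ge1/\gamma_a$, which covers the values $s<\sigma+a$.

Suppose that $\theta\notin G_{s-i}$. Since $\theta\in G_\sigma$, we have $i<s-\sigma$, and thus $B_{s,i}\subset B_{s,s-\sigma}$. By (17), $P_\theta(B_{s,i})\le K_0\gamma_i$. So $\Pi$ is good at $\theta\in\mathcal M_1$, and the claim is proved.

**Step 6: a prior that is good everywhere.** The priors on $\Theta$ form a compact metrizable set for the weak topology. Let $S(\theta)$ be the set of priors that are good at $\theta$.

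The events $A_{t,i}$, $i>a$, and $B_{s,i}$ are defined by strict inequalities and open subsets of $\Theta$. If $\Pi^l\to\Pi$, then along the subsequence of Lemma 2 the indicator of each event for $\Pi$ is almost surely at most the lower limit of its indicators for $\Pi^l$. By Fatou's lemma, $S(\theta)$ is closed.

By the claim, the convex hull of the point masses at $\theta_1,\dots,\theta_q$ lies in $\bigcup_lS(\theta_l)$. Lemma 3 gives a prior $\Pi$ that is good at every $\theta\in\Theta$.

If $m_n=0$, then $m_{n'}=0$ for all $n'\ge n$. So $\{m_n=0\}$ is contained in every $B_{s,i}$, and in every $A_{t,i}$ with $2^t\ge n$ and $i>a$. Letting $i\to\infty$, with $s-i$ fixed and large when $\theta\in\mathcal M_1$, shows that $P_\theta(m_n=0)=0$ for every $\theta$.

To prove (2), take $t=\lfloor\log_2n\rfloor$ and $i=t-\lceil\log_2j\rceil-a$. Then $\{D>\rho_j\}\subset F_{t-i}$. If $i>a$ and $\theta\in\mathcal M_0$,
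$$\mathrm E_\theta\Pi(D>\rho_j\mid Y^n)\le\gamma_i+P_\theta(A_{t,i})\le9\gamma_i\le C(j/n)^{1/4}.$$

To prove (3), take $s=\lfloor\log_2j\rfloor$ and $i=s-\lceil\log_2k\rceil-a$. Then $\{D\le\rho_j\}\subset G_s$, and $D(\theta)\ge2\rho_k$ implies $\theta\notin G_{s-i}$. If $i\ge0$,
$$\mathrm E_\theta\Pi(D\le\rho_j\mid Y^n)\le\gamma_i+P_\theta(B_{s,i})\le(1+K_0)\gamma_i\le C(k/j)^{1/4}.$$

In the remaining cases $n/j$, respectively $j/k$, is bounded by a universal constant, and the inequalities hold for $K$ large enough. ∎

### 5.3 Proof for an arbitrary sequence of tests

We prove Corollary 1. Define
$$D(\theta)=\sup_{q\ge0}\gamma_q\big(\mathrm E_\theta\phi_{2^q}-\tfrac14\big)_+.$$
This function vanishes on $\mathcal M_0$, and it is a uniform limit of continuous functions.

Given $N$ observations, form $\hat D_N$ by keeping the indices with $2^q\le N$ and replacing each expectation by an average over $\lfloor N/2^q\rfloor$ blocks. Then
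$$\mathrm E_\theta|\hat D_N-D(\theta)|\le N^{-1/4}+\sum_{2^q\le N}\gamma_q\Big(\frac{2^q}{2N}\Big)^{1/2}\le6N^{-1/4}.$$
The tests $\mathbb I\{\hat D_N>24N^{-1/4}\}$ therefore satisfy C3 for the null $\{D=0\}$, with $\rho_N=48N^{-1/4}$.

If $k$ is dyadic and $\mathrm E_\theta\phi_k\ge3/4$, then $D(\theta)\ge k^{-1/4}/2=2\rho_{k'}$ with $k'=192^4k$. Theorem 1 and Markov's inequality give both bounds. The second is trivial when $k'>j$. ∎

### 5.4 Proof for the Bayes factor

**Part (i).** Let $T_t=\{D\ge\varepsilon_{2^t}\}$, a closed subset of $\mathcal M_1$. By (4) there are tests of $2^t$ observations with power at least $3/4$ on $T_t$ and with summable levels $\alpha_t$. For $i\ge1$, let $\psi_{t,i}$ be the indicator that the average of the $t$-th test over $2^i$ blocks is at least $1/2$. When $\alpha_t\le1/8$, Hoeffding's inequalities give
$$\sup_{\mathcal M_0}\mathrm E_\theta\psi_{t,i}\le(4\alpha_t)^{2^{i-1}},\qquad\sup_{T_t}\mathrm E_\theta(1-\psi_{t,i})\le e^{-2^i/8}.$$
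Choose $t_0$ so large that $\alpha_t\le1/8$ for $t\ge t_0$ and
$$\sum_{t\ge t_0}\sum_{i\ge1}2^{2i+2}(4\alpha_t)^{2^{i-1}}\le\alpha/4.\tag{18}$$
This is possible because the inner sum is at most $C\alpha_t$.

Let $\Pi_0$ be a prior on $\mathcal M_0$ and $\Lambda$ a prior on $\Theta$. Write $m_n^0$, $m_n^\Lambda$ and $m_n^*$ for the marginals under $\Pi_0$, $\Lambda$ and $\Pi_*$. Define
$$E=\big\{\tfrac14m_n^\Lambda+m_n^*+\tfrac14>(2/\alpha)\,m_n^0\text{ for some }n\ge1\big\},$$
$$E_{t,i}=\{\psi_{t,i}=1\}\cap\big\{m_n^\Lambda(T_t)<2^{i+2}m_n^0\text{ for some }n\ge2^{t+i}\big\},$$
$$h(\theta)=\sum_{t\ge t_0}\sum_{i\ge1}2^i\,\mathbb I_{T_t}(\theta)\,P_\theta(E_{t,i}).$$
Lemma 1 gives $\int P_\theta(E)\,d\Pi_0\le3\alpha/4$. With $V=\psi_{t,i}$, it also gives
$$\int_{T_t}P_\theta(E_{t,i})\,d\Lambda\le2^{i+2}\int\mathrm E_\theta\psi_{t,i}\,d\Pi_0.$$
By (18), every pair $(\Pi_0,\Lambda)$ therefore satisfies
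$$\int P_\theta(E)\,d\Pi_0+\int h\,d\Lambda\le\alpha.\tag{19}$$

For $(\theta,\theta')\in\mathcal M_0\times\Theta$, let $S(\theta,\theta')$ be the set of pairs $(\Pi_0,\Lambda)$ such that $P_\theta(E)+h(\theta')\le\alpha$. It is compact, by Fatou's lemma and Lemma 2 applied to the complements of the $T_t$. By (19), any convex combination of the pairs of point masses at $(\theta_l,\theta'_l)$ lies in some $S(\theta_l,\theta_l')$. Lemma 3 gives a pair $(\Pi_0,\Lambda)$ such that $P_\theta(E)\le\alpha$ on $\mathcal M_0$ and $h\le\alpha$ on $\Theta$.

Set
$$\Pi_1=\tfrac14\Lambda(\,\cdot\cap\mathcal M_1)+\big\{1-\tfrac14\Lambda(\mathcal M_1)\big\}\Pi_*.$$
Its marginal lies between $m_n^\Lambda(T_t)/4$ and $m_n^\Lambda/4+m_n^*$. The upper bound shows that $\{\sup_n\mathrm{BF}_n>2/\alpha\}\subset E$, which proves (5). The lower bound shows that, for $t\ge t_0$, $i\ge1$, $\theta\in T_t$ and $n\ge2^{t+i}$,
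$$P_\theta(\mathrm{BF}_n<2^i)\le P_\theta(\psi_{t,i}=0)+P_\theta(E_{t,i})\le e^{-2^i/8}+2^{-i}\le C2^{-i}.$$
Take $k_0=2^{t_0}$, $t=\lceil\log_2k\rceil$ and $i=\lfloor\log_2n\rfloor-t$. Then $2^i\ge n/(4k)$, and (6) follows. It is trivial when $i<1$.

**Part (ii).** The model is separable in total variation and identifiable, so countably many sets separate its members. By the law of large numbers, $P_{\theta_0}$ and $\int P_\theta\,d\Pi_1$ are mutually singular on the sequence space. Hence $\mathrm{BF}_n\to0$ almost surely under $P_{\theta_0}$.

Let $\nu=\inf\{t\ge t_0:\mathrm{BF}_{2^t}\ge x\}$ and $q_s=P_{\theta_0}(\nu=s)$. Choose $t_0$ so large that $\sum_sq_s\le1/4$ and the power assumption holds for $n\ge2^{t_0}$.

If $t\ge t_0$ and $D(\theta)\ge\varepsilon_{2^t}$, then $P_\theta(\nu\le t)\ge3/4$. Since $\sum_{l\ge0}\gamma_l/13<1/2$, some $s\in[t_0,t]$ satisfies
$$P_\theta(\nu=s)\ge q_s+\gamma_{t-s}/13.$$

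For each $s\in[t_0,t]$, split $L2^t$ observations into $J=L2^{t-s}$ blocks of length $2^s$. Let $N_s$ be the number of blocks on which $\{\nu=s\}$ occurs. Reject when, for some $s$,
$$N_s\ge z_s:=J(q_s+\gamma_{t-s}/26).$$
Since $J\gamma_{t-s}^2\ge L$, Hoeffding's inequality shows that this test has power at least $3/4$ on $\{D\ge\varepsilon_{2^t}\}$ when $L=512$.

Under the null, $N_s$ is binomial with parameters $J$ and $q_s$, and $z_s\ge1$. Thus
$$\begin{aligned}P_{\theta_0}(N_s\ge z_s)&\le\mathrm E_{\theta_0}\big(N_s\mathbb I\{N_s\ge z_s\}\big)\\&=Jq_s\,P\{\mathrm{Bin}(J-1,q_s)\ge z_s-1\}\\&\le q_s\,L2^{t-s}\exp\big(-c\,2^{(t-s)/2}\big).\end{aligned}$$
The sum of these bounds over $t_0\le s\le t<\infty$ is finite. ∎

## 6 Discussion

In every compact i.i.d. model, a posterior obtained from one fixed prior can test as well as any frequentist procedure, up to constants, provided that the decision is based on the distance to the null. This does not require the posterior to estimate that distance. The loss of power of Bayes factors near the boundary is a different matter. In the examples of Sections 4.1 and 4.2 no choice of priors removes it, although in general it can be reduced to an iterated logarithm while gaining validity under optional stopping.

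These are existence results. The priors come from a fixed point theorem, they depend on the model and on $D$, and the universal constants are very large. Explicit priors such as those of Salomond (2018) remain necessary in practice. The proofs use compactness and identically distributed observations, so they do not cover regression with a fixed design. The converse in Theorem 2 is proved only for point nulls.

## Appendix A: Proof of Lemma 1

Let $\nu$ be the first $n\ge N$ such that $q_n<q'_n$. The function $V\mathbb I\{\nu=n\}$ depends only on $Y^n$. Hence
$$\int V\mathbb I_E\,dQ=\sum_{n\ge N}\int V\mathbb I\{\nu=n\}\,q_n\,d\mu^n\le\sum_{n\ge N}\int V\mathbb I\{\nu=n\}\,q_n'\,d\mu^n\le\int V\,dQ'.\qquad∎$$

## Appendix B: Proof of Lemma 2

Let $f$ be continuous on $\Theta$. The map $\theta\mapsto f(\theta)p_\theta^{\otimes n}$ is continuous from a compact space to $L_1(\mu^n)$. Using a partition of unity, it is a uniform limit of finite sums $\sum_qf_q(\theta)h_q$, with $f_q$ continuous and $h_q\in L_1(\mu^n)$. Weak convergence therefore implies
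$$\int f(\theta)p_\theta^{\otimes n}\,d\Pi^l\to\int f(\theta)p_\theta^{\otimes n}\,d\Pi\quad\text{in }L_1(\mu^n).$$

Write each $\mathbb I_A$, $A\in\mathcal A$, as an increasing limit of non-negative continuous functions. Along a diagonal subsequence, the convergence above holds $\mu^n$-almost everywhere for all these functions, for $f=1$, and for all $n$. Monotone convergence then gives $\liminf_lm_n^l(A)\ge m_n(A)$ almost everywhere. The law of $Y^n$ under $P_\theta$ is dominated by $\mu^n$, which concludes the proof. ∎

## Appendix C: Proof of Lemma 4

By (9),
$$-\log u_s(\theta)=\sum_{t=0}^{s-a}\ \sum_{i=a}^{s-t}\ \sum_{l=i}^{s-t}2l\,g_{i,l}\big(R_{t,i}(\theta)\big).$$
Fix $(t,i)$ in this sum and let $k=s-t$. The functions $g_{i,l}$ increase on intervals with disjoint interiors. So the inner sum is a Lipschitz function of $R_{t,i}$ with constant $2k/\gamma_k$.

The event $A_{t,i}$ depends on at most $2^{t+1}$ observations. Let $\hat R_{t,i}$ be its frequency over the $2^{k-1}$ blocks of that length in $Y^{2^s}$. Define $V_s$ by substituting $\hat R_{t,i}$ for $R_{t,i}(\theta)$ in $u_s$. Then $0<V_s\le1$.

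Put $\xi_{t,i}=2^{(k-1)/2}\{\hat R_{t,i}-R_{t,i}(\theta)\}$. We have
$$\big|\log V_s-\log u_s(\theta)\big|\le\sum_{t,i}c_{t,i}|\xi_{t,i}|,\qquad c_{t,i}=\frac{2k}{\gamma_k}\,2^{-(k-1)/2}\le3k\gamma_k.$$
There are at most $k$ values of $i$ for each $k\ge a$, so $\sum_{t,i}c_{t,i}\le1$ by (7). Hoeffding's lemma gives $\mathrm E_\theta e^{\lambda\xi_{t,i}}\le e^{\lambda^2/8}$, and hence $\mathrm E_\theta e^{2|\xi_{t,i}|}\le2e^{1/2}<4$. By convexity of the exponential,
$$\mathrm E_\theta\exp\big\{2|\log V_s-\log u_s(\theta)|\big\}\le\Big(1-\sum_{t,i}c_{t,i}\Big)+\sum_{t,i}c_{t,i}\,\mathrm E_\theta e^{2|\xi_{t,i}|}\le4.$$
This implies both bounds. ∎
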